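\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
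\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\WF}{WF}

\title{On the number of Dirichlet eigenfunctions with nonzero mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the Dirichlet eigenvalues of an open set in $\R^d$ that possess an eigenfunction with nonzero mean, i.e., those that appear in the heat content. Steinerberger and Venkatraman proved that a smooth domain has at least a constant times $n^{1/d}/\sqrt{\log n}$ eigenfunctions with nonzero mean among the first $n$, whereas the ball has about $n^{1/d}$. We remove the logarithm, find the optimal constant in terms of inradius and volume, and allow arbitrary open sets of finite measure. More precisely, we bound the count from below by the lengths of paths that leave the boundary orthogonally. It follows that the ball is the unique asymptotic minimiser among convex $C^1$-domains, and that a smooth convex domain can realise the order $n^{1/d}$ only if it has constant width.
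\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$ be an open set of finite measure, and let $0<\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of the Dirichlet Laplacian $A=-\Delta$ on $\Omega$. The \emph{heat content}
\[
\mathcal Q_t(\Omega):=\int_\Omega \e^{-tA}\1\dd x,\qquad t>0,
\]
does not see all of them. Let us call an eigenvalue \emph{visible} if it has an eigenfunction with nonzero mean. If $k_1^2<k_2^2<\dots$, with $k_j>0$, are the distinct visible eigenvalues and $f_j$ is the orthogonal projection of $\1$ onto the corresponding eigenspace, then
\[
\mathcal Q_t(\Omega)=\sum_j\|f_j\|_{L^2}^2\,\e^{-tk_j^2}.
\]
Thus the heat content determines the visible eigenvalues; see \cite{MM,BDK} for the role they play in inverse problems. We are interested in their number, as measured by
\[
N(k):=\#\{j:k_j\le k\}\qquad\text{or by}\qquad M(n):=N\big(\sqrt{\lambda_n}\big).
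\]
Whichever orthonormal eigenbasis is chosen, at least $M(n)-1$ of its first $n$ elements have nonzero mean.

Symmetry can make these numbers small. On a ball only the radial eigenfunctions have nonzero mean, and $M(n)$ is of order $n^{1/d}$. Steinerberger and Venkatraman \cite{SV} asked how small the count can be, and proved that on each bounded smooth domain at least a constant times $n^{1/d}/\sqrt{\log n}$ of the first $n$ eigenfunctions have nonzero mean. This is the best general bound we are aware of. It leaves open whether some domain does better than the ball. In the opposite direction, Boulard \cite{Bou} has recently shown that on a Baire-generic $C^m$-domain, $m\ge3$, every eigenfunction has nonzero mean; such a statement does not apply to any prescribed domain.

Our starting point is a formula of Bifulco and Mugnolo \cite{BM} for compact metric graphs. They observed that, when the path expansion of the heat kernel is integrated against the constant function, all paths cancel except those joining the Dirichlet set $\mathsf V_{\mathrm D}$ to itself. After differentiation in $t$, their formula reads
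\begin{equation}\label{eq:BM}
\sum_j k_j^2\|f_j\|_{L^2}^2\,\e^{-tk_j^2}
=\frac1{\sqrt{\pi t}}\Big(\#\mathsf V_{\mathrm D}-2\sum_{\vec p}\alpha(\vec p)\,\e^{-\ell(\vec p)^2/4t}\Big),
\end{equation}
where $\vec p$ runs over the nontrivial directed paths from $\mathsf V_{\mathrm D}$ to $\mathsf V_{\mathrm D}$, with lengths $\ell(\vec p)$ and scattering coefficients $\alpha(\vec p)$. So a measure carried by the points $\pm k_j$ has a Fourier transform carried by $0$ and by the numbers $\pm\ell(\vec p)$. A gap of length $\ell$ in a Fourier transform requires atoms of density $\ell/2\pi$. Hence long paths from boundary to boundary force many visible eigenvalues.

On a domain there is no exact formula like \eqref{eq:BM}, and the shortest path may be arbitrarily short. We show that the cancellation can nevertheless be exploited \emph{one path at a time}. Denote by $r_\Omega$ the inradius of $\Omega$, by $\omega_d$ the volume of the unit ball, and put
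\[
\D(\Omega):=\liminf_{k\to\infty}\frac{N(k)}{k}\in[0,\infty].
\]
Our first result settles the problem of the optimal order.

\begin{maintheorem}[Optimal order and constant]\label{thm:A}
Every nonempty open set $\Omega\subset\R^d$ of finite measure satisfies
\[
\D(\Omega)\ge\frac{r_\Omega}{\pi}\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{M(n)}{n^{1/d}}\ge\frac{2r_\Omega}{(\omega_d|\Omega|)^{1/d}}.
\]
Both inequalities are equalities if $\Omega$ is a ball.
\end{maintheorem}

The number $2r_\Omega$ can be replaced by the length of other paths. A \emph{normal chord} is a segment in $\Omega$ that starts orthogonally from a boundary point; a definition that needs no smoothness is given in Definition~\ref{def:chord}.

\begin{maintheorem}[Lower bounds by paths]\label{thm:B}
The estimate $\D(\Omega)\ge\ell/2\pi$ holds in each of the following cases.
\begin{itemize}
\item[(i)] $\Omega$ is an open set of finite measure that has a normal chord of length $\ell$.
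\item[(ii)] $\Omega$ is bounded with $C^\infty$-boundary, and some billiard path of length $\ell$ leaves $\partial\Omega$ orthogonally and afterwards meets it only finitely often, never orthogonally or tangentially.
\end{itemize}
\end{maintheorem}

For convex domains this singles out the ball.

\begin{maintheorem}[Extremality of the ball]\label{thm:C}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded convex domain.
\begin{itemize}
\item[(i)] If $\partial\Omega$ is of class $C^1$, then
\[
\liminf_{n\to\infty}\frac{M(n)}{n^{1/d}}\ge 2\,\omega_d^{-2/d},
\]
with equality if and only if $\Omega$ is a ball.
\item[(ii)] If $\partial\Omega$ is of class $C^\infty$ and $\Omega$ does not have constant width, then $M(n)/n^{1/d}\to\infty$.
\end{itemize}
\end{maintheorem}

Convexity cannot be dropped from (i): for thin spherical shells the left-hand side is arbitrarily small, see Example~\ref{exa:shell}.

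Several of our tools have classical antecedents. That spectral gaps force density goes back to Levinson \cite{Lev}, and Lemma~\ref{lem:good} is a weak form of the Ahlfors--Heins theorem \cite{AH}. Gaussian packets with exponentially small errors are the basic device of analytic microlocal analysis \cite{Sjo}. Geodesics orthogonal to a submanifold at both ends govern the Kuznecov sum formula on closed manifolds \cite{Zel}, and singularities in time were converted into linear lower bounds for the number of resonances in \cite{SZ}. Formula \eqref{eq:BM} guides the argument but is not used in the proofs.

Section~\ref{sec:prelim} introduces a meromorphic function whose poles are the numbers $\pm k_j$. Section~\ref{sec:poles} contains two function-theoretic lemmas that involve no geometry. Each of the next three sections supplies a different test function to these lemmas: this yields Theorem~\ref{thm:A} in Section~\ref{sec:inradius}, and the two parts of Theorem~\ref{thm:B} in Sections~\ref{sec:chords} and~\ref{sec:reflected}. Theorem~\ref{thm:C} is deduced in Section~\ref{sec:convex}.

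\section{Preliminaries and elementary facts}\label{sec:prelim}

\subsection{Notation}
The following is in force throughout.

\begin{assumption}
The set $\Omega\subset\R^d$, $d\ge1$, is nonempty, open, and of finite measure.
\end{assumption}

We write $\delta(x):=\dist(x,\partial\Omega)$ for $x\in\Omega$, so that $r_\Omega=\sup\delta$. For real $y$ we let $y^-:=\max\{-y,0\}$, and $\log^+:=\max\{\log,0\}$. Open balls are denoted by $B(x,r)$. The letters $C,c$ stand for positive constants that may change from line to line.

The operator $A$ has form domain $H^1_0(\Omega)$ and compact resolvent. Weyl's law
\begin{equation}\label{eq:weyl}
\sqrt{\lambda_n}\sim 2\pi\,(\omega_d|\Omega|)^{-1/d}\,n^{1/d}\qquad\text{as }n\to\infty
\end{equation}
holds for all open sets of finite measure \cite{Roz}. Therefore
\begin{equation}\label{eq:MD}
\liminf_{n\to\infty}\frac{M(n)}{n^{1/d}}\ge\frac{2\pi\,\D(\Omega)}{(\omega_d|\Omega|)^{1/d}},
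\end{equation}
and it suffices to estimate $\D(\Omega)$.

\subsection{The boundary wave and its transform}
Since $\1=\sum_jf_j$ in $L^2(\Omega)$, we may define
\[
w(t):=\1-\cos\big(t\sqrt A\big)\1=\sum_j(1-\cos k_jt)f_j,
\qquad
\psi_k:=\sum_j\frac{k_j^2}{k_j^2-k^2}\,f_j .
\]
The function $k\mapsto\psi_k\in L^2(\Omega)$ is even and meromorphic in $\mathbb C$, its poles are the simple poles $\pm k_j$, and $\psi_0=\1$. It is related to the heat flow by
\begin{equation}\label{eq:heat}
\psi_{i\kappa}=\kappa^2\int_0^\infty \e^{-\kappa^2t}\big(\1-\e^{-tA}\1\big)\dd t,\qquad\kappa>0.
\end{equation}

The next lemma expresses that the constant function generates nothing in the interior. It plays the role of the cancellation behind \eqref{eq:BM}.

\begin{lemma}\label{lem:basic}
The following assertions hold.
\begin{itemize}
\item[(i)] $\|w(t)\|_{L^2}\le2|\Omega|^{1/2}$, and $w(t)=0$ a.e.\ on $\{\delta>|t|\}$, for all $t\in\R$.
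\item[(ii)] If $\Im k>0$, then
\begin{equation}\label{eq:laplace}
\psi_k=-ik\int_0^\infty w(t)\,\e^{ikt}\dd t .
\end{equation}
\item[(iii)] If $k\notin\R$, then $(\Delta+k^2)\psi_k=0$ in $\Omega$ and $\|\psi_k\|_{L^1}\le2|\Omega|\,|k|/|\Im k|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The norm bound is clear. Let $\varphi\in C_c^\infty(\{\delta>|t|\})$, and let $v$ solve the wave equation on $\R^d$ with data $(\varphi,0)$. Up to time $|t|$ the function $v$ has compact support in $\Omega$, so $v(t)=\cos(t\sqrt A)\varphi$. Moreover, $\int v$ has second derivative $\int\Delta v=0$ and is even in time, so it is constant. Hence $\int w(t)\varphi=\int\varphi-\int v(t)=0$.

(ii) Integrate term by term.

(iii) We have $\psi_k=\1+k^2(A-k^2)^{-1}\1$ and $\Delta\1=0$, which gives the equation. The bound follows from (i), (ii) and $\psi_{-k}=\psi_k$.
\end{proof}

\subsection{Two round examples}
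If $\Omega$ is invariant under $O(d)$, then so is each $f_j$. Thus only radial eigenvalues can be visible.

\begin{example}[Balls]\label{exa:ball}
Let $\Omega=B(0,a)$. A radial eigenfunction $\phi$ with eigenvalue $\lambda$ satisfies $\lambda\int\phi=-|\partial\Omega|\,\phi'(a)\ne0$. Hence $ak_j$ is the $j$-th positive zero of the Bessel function $J_{d/2-1}$, and $N(k)\sim ak/\pi$. By \eqref{eq:weyl},
\[
\lim_{n\to\infty}\frac{M(n)}{n^{1/d}}=\frac{2a}{(\omega_d|\Omega|)^{1/d}}=2\,\omega_d^{-2/d}.
\]
\end{example}

\begin{example}[Shells]\label{exa:shell}
Let $d\ge2$ and $\Omega=\{1<|x|<1+h\}$. The radial eigenvalues are those of a regular Sturm--Liouville problem on an interval of length $h$, so $N(k)\le(1+o(1))hk/\pi$. Since $|\Omega|\ge d\omega_dh$, we get $\limsup M(n)/n^{1/d}\le Ch^{1-1/d}$ with $C=C(d)$. Thus the lower bound in Theorem~\ref{thm:A} has to depend on the shape of $\Omega$.
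\end{example}

\section{Poles of meromorphic functions}\label{sec:poles}

Our first tool converts decay below the real axis into poles on it.

\begin{lemma}[Counting Lemma]\label{lem:count}
Let $\ell>0$. Assume that for arbitrarily small $\eps>0$ there is a function $R=R(K)$, equal either to $\eta K$ with $0<\eta\le\eps$ or to $\mu\log K$ with $\mu>0$, with the following property. For every large $K$ there are a point $z=K+iy$ with $0<y\le\eps R$, and a function $g$ meromorphic near the disc $|k-z|\le R$, whose poles are simple and lie among the $k_j$, such that
\begin{equation}\label{eq:hyp}
|g(z)|\ge\e^{-\eps R}
\qquad\text{and}\qquad
|g(k)|\le\frac{\e^{\eps R}}{|\Im k|}\,\e^{-\ell(\Im k)^-}\quad\text{for }|k-z|=R,\ k\notin\R .
\end{equation}
Then $\D(\Omega)\ge\ell/2\pi$.
\end{lemma}

\begin{proof}
Let $\eps<1/2$. Jensen's formula gives
\[
\log|g(z)|\le\frac1{2\pi}\int_0^{2\pi}\log|g(z+R\e^{i\theta})|\dd\theta+\sum_j\log^+\frac R{|k_j-z|}.
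\]
On the circle $|k-z|=R$, the mean of $(\Im k)^-$ is at least $R/\pi-y$. The mean of $\log|\Im k|$ equals $\log(R/2)$, which is positive for large $K$. Since $|k_j-z|\ge|k_j-K|$, we deduce from \eqref{eq:hyp} that
\begin{equation}\label{eq:local}
\sum_j\frac1{R(K)}\log^+\frac{R(K)}{|k_j-K|}\ge\frac\ell\pi-(\ell+2)\eps .
\end{equation}
Choose $K_0$ so that \eqref{eq:local}, $R(K)\le\eps K$ and $|R'(K)|\le\eps$ hold for $K\ge K_0/2$. We integrate \eqref{eq:local} over $K\in[K_0,X]$.

If the $j$-th term is nonzero at $K$, then $|k_j-K|<R(K)$. Hence $K_0/2\le k_j\le(1+\eps)X$ and
\[
\frac{R(k_j)}{1+\eps}\le R(K)\le\frac{R(k_j)}{1-\eps}.
\]
Because $\int_\R\log^+(a/|s|)\dd s=2a$, the integral of this term is at most $2(1+\eps)/(1-\eps)$. Therefore
\[
2\,\frac{1+\eps}{1-\eps}\,N\big((1+\eps)X\big)\ge\Big(\frac\ell\pi-(\ell+2)\eps\Big)(X-K_0).
\]
Divide by $X$, and let first $X\to\infty$ and then $\eps\to0$.
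\end{proof}

The second tool provides the centres $z$.

\begin{lemma}\label{lem:good}
Let $\tau_0\ge0$, and let $g\not\equiv0$ be holomorphic on $\{\Im k>0\}$ with $|g(k)|\le C_0|k|\,\e^{-\tau_0\Im k}/\Im k$. Then there is $\tau\in[\tau_0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] $|g(k)|\le C|k|\,(1+1/\Im k)\,\e^{-\tau\Im k}$ for $\Im k>0$.
\item[(ii)] Given $\eta,\eps>0$, for every large $K$ there is $y\in[\eta K/2,\eta K]$ such that $|g(K+iy)|\ge\e^{-\tau y-\eps K}$.
\end{itemize}
\end{lemma}

\begin{proof}
The function
\[
v(\zeta):=\log\big(C_0|\zeta+i|\big)-\tau_0(\Im\zeta+1)-\log|g(\zeta+i)|,\qquad\Im\zeta>0,
\]
is nonnegative and superharmonic. Put
\[
\tau_1:=\inf\frac{v(\zeta)}{\Im\zeta},\qquad\tau:=\tau_0+\tau_1,\qquad v_1:=v-\tau_1\Im\zeta .
\]
Then $v_1\ge0$ is superharmonic and $\inf v_1/\Im\zeta=0$. The inequality $v_1\ge0$ gives (i) for $\Im k>1$, and for $\Im k\le1$ it follows from the hypothesis.

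For (ii), let $I:=\{1+is:2\eta/3\le s\le3\eta/4\}$ and
\[
h(\zeta):=\int_I\log\Big|\frac{\zeta-\bar a}{\zeta-a}\Big|\,|\mathrm da| .
\]
This function is continuous and bounded by some $H>0$. It is harmonic off $I$, and it vanishes on $\R$ and at infinity. Also, $Kh(\zeta/K)\to c\Im\zeta$ as $K\to\infty$, for some $c>0$.

Suppose that $v_1\ge\eps K$ on $KI$ for a sequence $K\to\infty$. The minimum principle yields $v_1(\zeta)\ge(\eps/H)Kh(\zeta/K)$ for all $\zeta$. In the limit we obtain $v_1\ge(\eps c/H)\Im\zeta$, a contradiction. So for every large $K$ there is $\zeta\in KI$ with $v_1(\zeta)<\eps K$, and $K+iy:=\zeta+i$ is as required.
\end{proof}

\section{The inradius bound}\label{sec:inradius}

The simplest test function is a bump near the centre of an inscribed ball.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $0<r<r_\Omega$, and choose $\varphi\in C_c^\infty(\{\delta>r\})$ with $\int\varphi=1$. The function $g_0(k):=\int\psi_k\varphi$ is even and meromorphic, and $g_0(0)=1$. By Lemma~\ref{lem:basic}.(i)--(ii) it satisfies the hypothesis of Lemma~\ref{lem:good} with $\tau_0=r$. Let $\tau\ge r$ be as in that lemma, and put $g(k):=\e^{-i\tau k}g_0(k)$. Since $g_0$ is even,
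\[
|g(k)|\le C|k|\,\frac{1+|\Im k|}{|\Im k|}\,\e^{-2\tau(\Im k)^-},\qquad k\notin\R .
\]
Given $\eps\in(0,1/2)$, let $R=\eps K$. We apply Lemma~\ref{lem:good}.(ii) with both parameters equal to $\eps^2$. For large $K$ it yields $z=K+iy$ with $0<y\le\eps R$ and $|g(z)|\ge\e^{-\eps R}$. Thus \eqref{eq:hyp} holds with $\ell=2\tau$ for large $K$, and Lemma~\ref{lem:count} gives $\D(\Omega)\ge\tau/\pi\ge r/\pi$.

Now let $r\to r_\Omega$. The remaining assertions follow from \eqref{eq:MD} and Example~\ref{exa:ball}.
\end{proof}

\section{Chords in arbitrary open sets}\label{sec:chords}

\begin{definition}\label{def:chord}
Let $p\in\partial\Omega$, let $\omega$ be a unit vector, and let $\ell>0$. The segment $\{p+s\omega:0<s<\ell\}$ is a \emph{normal chord of length $\ell$} if
\begin{itemize}
\item[(i)] it is contained in $\Omega$;
\item[(ii)] $B(p+r\omega,r)\subset\Omega$ for some $r>0$;
\item[(iii)] $B(p,\varrho)\setminus\Omega$ has positive measure for every $\varrho>0$.
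\end{itemize}
\end{definition}

Condition (iii) is automatic if $\Omega$ is the interior of its closure. Nothing is required at the other end of the chord. In this section we prove part (i) of Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:chord}
If $\Omega$ has a normal chord of length $\ell$, then $\D(\Omega)\ge\ell/2\pi$.
\end{theorem}

Far along the chord, the wave issued from $p$ is overtaken by waves from other boundary points. To separate it from them we test $\psi_k$ against a Gaussian packet, which selects a direction. For $K\ge1$, $\xi\in\R^d$ and $\Re s\ge0$ let
\[
\Theta_s(x):=(1+2sK)^{-d/2}\exp\Big(-\frac{K|x|^2/2+i\xi\cdot x+s|\xi|^2}{1+2sK}\Big).
\]
Then $\partial_s\Theta_s=\Delta\Theta_s$ and $|\nabla\Theta_s|\le(K|x|+|\xi|)\,|\Theta_s|$. For real $t$ one computes
\begin{equation}\label{eq:packet}
|\Theta_{it}(x)|\le\exp\Big(-\frac{K|x+2t\xi|^2}{2(1+4t^2K^2)}\Big).
\end{equation}

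Let $\Sigma\subset\Omega$ be compact with $0\in\Sigma$, and let $\chi\in C_c^\infty(\Omega)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $\Sigma$. We define
\[
V_K(k,\xi):=\int_\Omega\chi(x)\,\psi_k(x)\,\e^{-i\xi\cdot x-K|x|^2/2}\dd x=\int_\Omega\chi\psi_k\Theta_0 .
\]

\begin{lemma}\label{lem:packet}
Let $0<\eps<1/2$. There are $C,c>0$ such that the following holds for all $K\ge1$ and all $k\notin\R$ with $|k-K|\le\eps K/4$.
\begin{itemize}
\item[(i)] If $|\xi|\ge(1+\eps)K$, then
\[
|V_K(k,\xi)|\le\frac{CK}{|\Im k|}\,\e^{-cK}.
\]
\item[(ii)] Let $\xi=|\xi|\theta$ with $|\theta|=1$ and $|\xi|\le(1+\eps)K$. If $L>0$ and the segment from $0$ to $-\sgn(\Im k)L\theta$ lies in $\Sigma$, then
\[
|V_K(k,\xi)|\le\frac{CK}{|\Im k|}\Big(\e^{-(1-2\eps)L|\Im k|}+\e^{-cK}\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:basic}.(iii) gives $\|\psi_k\|_{L^1}\le CK/|\Im k|$ and $\int\psi_k(\Delta+k^2)(\chi\Theta_s)=0$. We differentiate $\e^{k^2s}\int\chi\psi_k\Theta_s$ in $s$ and integrate along the segment from $0$ to $s$. This yields
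\begin{equation}\label{eq:duhamel}
V_K(k,\xi)=\e^{k^2s}\int_\Omega\chi\psi_k\Theta_s
+\int_0^s\e^{k^2\sigma}\int_\Omega\psi_k\big(2\nabla\chi\cdot\nabla\Theta_\sigma+\Theta_\sigma\Delta\chi\big)\dd x\dd\sigma .
\end{equation}
Note that $\supp\nabla\chi$ is bounded and has positive distance from $\Sigma$.

(i) Take $s=\eps/(8K)$, so that $1+2\sigma K\le1+\eps/4$ for $0\le\sigma\le s$. Since $|k|\le(1+\eps/4)K$ and $(1+\eps/4)^3<(1+\eps)^2$, there is $c_1=c_1(\eps)>0$ with $|\xi|^2/(1+\eps/4)-|k|^2\ge c_1|\xi|^2$. Hence
\[
\big|\e^{k^2\sigma}\Theta_\sigma(x)\big|\le\exp\big(-c_1\sigma|\xi|^2-K|x|^2/4\big),\qquad0\le\sigma\le s .
\]
The first term in \eqref{eq:duhamel} is therefore at most $\|\psi_k\|_{L^1}\e^{-cK}$. The second is at most
\[
C\|\psi_k\|_{L^1}\,\e^{-cK}\,|\xi|\int_0^\infty\e^{-c_1\sigma|\xi|^2}\dd\sigma\le C\|\psi_k\|_{L^1}\,\e^{-cK}.
\]

(ii) Take $s=it$ with $t=\sgn(\Im k)\,L/(2(1+\eps)K)$. For $t'$ between $0$ and $t$ we have
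\[
-2t'\xi\in\Sigma,\qquad|t'|K\le\diam\Sigma,\qquad|\e^{ik^2t'}|=\e^{-2t'\Re k\Im k}\le1 .
\]
By \eqref{eq:packet}, $|\Theta_{it'}|\le\e^{-cK}$ on $\supp\nabla\chi$. So the second term in \eqref{eq:duhamel} is at most $C|t|K\|\psi_k\|_{L^1}\e^{-cK}\le C\|\psi_k\|_{L^1}\e^{-cK}$. The first term is at most $\|\psi_k\|_{L^1}|\e^{ik^2t}|$, and
\[
2t\Re k\Im k\ge\frac{1-\eps/4}{1+\eps}\,L|\Im k|\ge(1-2\eps)L|\Im k| .\qedhere
\]
\end{proof}

We also need to know that the point $p$ does emit a wave.

\begin{lemma}\label{lem:lower}
Let $p\in\partial\Omega$ satisfy Definition~\ref{def:chord}.(iii), and let $B(0,\varrho)\subset\Omega$. Let $0\le\varphi\in C_c^\infty(B(0,\varrho))$ with $\int\varphi=1$. Then $g_0(k):=\int\psi_k\varphi$ satisfies the hypothesis of Lemma~\ref{lem:good} with $\tau_0=0$, and the resulting number $\tau$ is at most $|p|+2\varrho$.
\end{lemma}

\begin{proof}
The hypothesis follows from Lemma~\ref{lem:basic}.(iii) and $g_0(0)=1$. Put $L:=|p|+2\varrho$ and $m:=|B(p,\varrho)\setminus\Omega|>0$. The Dirichlet heat kernel is dominated by the Gaussian kernel, so on $B(0,\varrho)$ we have
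\[
\1-\e^{-tA}\1\ge m\,(4\pi t)^{-d/2}\,\e^{-L^2/4t}.
\]
Insert this in \eqref{eq:heat}, and keep only the times $t$ between $L/(2\kappa)$ and $L/(2\kappa)+\kappa^{-2}$. We find $g_0(i\kappa)\ge c\,\e^{-L\kappa}$ for large $\kappa$. Comparison with Lemma~\ref{lem:good}.(i) gives $\tau\le L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chord}]
\emph{Step 1: the geometry.} Decreasing $r$, we may assume that $r<\ell$ and that the closure of $B(p+r\omega,r)$ lies in $\Omega\cup\{p\}$. We place the origin at the centre of this ball, so that $p=-r\omega$. Fix $b\in(0,\ell-r)$. By compactness we can choose first $\beta\in(0,1)$ and then $r_1>r$ such that
\begin{align*}
\Sigma_1&:=\{s\theta:0\le s\le b,\ |\theta|=1,\ |\theta-\omega|\le\beta\},\\
\Sigma_2&:=\{-s\theta:0\le s\le r_1,\ |\theta|=1,\ |\theta-\omega|\ge\beta\}
\end{align*}
are contained in $\Omega$. Put $\gamma:=(r_1-r)/2$ and $\gamma_0:=\min\{1,\gamma/2\}$.

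Let $\eps\in(0,1/2)$ be any number with $(1-2\eps)r_1\ge r+\gamma$. We apply Lemma~\ref{lem:packet} with
\[
\Sigma:=\Sigma_1\cup\Sigma_2\cup\overline{B(0,(1-\eps)r)}.
\]
With the constant $c$ of that lemma, choose $\eta\in(0,\eps/8]$ such that $2\eta(r_1+b)\le c$, and let $R:=\eta K$. The lemma then applies to all nonreal $k$ with $|k-K|\le2R$, and for such $k$
\begin{equation}\label{eq:absorb}
\e^{-cK}\le\e^{-(r_1+b)|\Im k|}.
\end{equation}

\emph{Step 2: some packet is not too small.} Choose $\varrho\in(0,(1-\eps)r)$ with
\[
2\varrho+\frac{4\varrho^2}{\eps\eta}<\gamma_0,
\]
and let $\varphi,g_0$ be as in Lemma~\ref{lem:lower}. By that lemma and Lemma~\ref{lem:good}.(ii), for every large $K$ there is $z=K+iy$ with $\eps R/2\le y\le\eps R$ and
\[
|g_0(z)|\ge\e^{-(r+2\varrho)y-\varrho^2K}.
\]
By Fourier inversion, $\varphi(x)\e^{K|x|^2/2}=\int m_K(\xi)\e^{-i\xi\cdot x}\dd\xi$. Estimating $d+1$ derivatives of the left-hand side, we obtain for large $K$
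\[
\|m_K\|_{L^1}\le CK^{d+1}\e^{\varrho^2K/2}\le\e^{\varrho^2K}.
\]
Since $\chi\varphi=\varphi$, we have $g_0(z)=\int m_K(\xi)V_K(z,\xi)\dd\xi$. Using $K\le2y/(\eps\eta)$ and the choice of $\varrho$, we conclude that there is $\xi=\xi_K\in\R^d$ with
\begin{equation}\label{eq:big}
|V_K(z,\xi)|\ge\e^{-(r+\gamma_0)y}.
\end{equation}

\emph{Step 3: this packet points along the chord.} Write $\xi=|\xi|\theta$ with $|\theta|=1$, choosing $\theta=\omega$ if $\xi=0$. Suppose that $|\xi|>(1+\eps)K$, or that $|\xi|\le(1+\eps)K$ and $|\theta-\omega|\ge\beta$. In the first case we use Lemma~\ref{lem:packet}.(i), and in the second Lemma~\ref{lem:packet}.(ii) with $L=r_1$. Together with \eqref{eq:absorb}, either case gives
\[
|V_K(z,\xi)|\le C\,\frac Ky\,\e^{-(r+\gamma)y}.
\]
As $K/y$ is bounded and $\gamma>\gamma_0$, this contradicts \eqref{eq:big} for large $K$. Hence $|\xi|\le(1+\eps)K$ and $|\theta-\omega|<\beta$.

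\emph{Step 4: conclusion.} With $K$ and $\xi$ fixed, put $g(k):=\e^{-irk}V_K(k,\xi)$. This is a meromorphic function of $k$ whose poles are simple and lie among the $\pm k_j$. By \eqref{eq:big}, $|g(z)|\ge\e^{-\gamma_0y}\ge\e^{-\eps R}$.

Let $|k-z|=R$, so that $|k-K|\le2R$. We apply Lemma~\ref{lem:packet}.(ii) with $L=(1-\eps)r$ if $\Im k>0$, and with $L=b$ if $\Im k<0$; the latter is allowed by Step~3. In view of \eqref{eq:absorb} and $|\Im k|\le2R$, we get
\[
|g(k)|\le\frac{CK}{|\Im k|}\,\e^{(6r+4b)\eps R}\,\e^{-(r+b)(\Im k)^-}.
\]
For large $K$ this is \eqref{eq:hyp}, with $r+b$ in place of $\ell$ and $(6r+4b+1)\eps$ in place of $\eps$. Since $\eps$ can be taken arbitrarily small, Lemma~\ref{lem:count} yields $\D(\Omega)\ge(r+b)/2\pi$. Finally, let $b\to\ell-r$.
\end{proof}

\section{Reflected paths in smooth domains}\label{sec:reflected}

In this section $\Omega$ is bounded with $C^\infty$-boundary, and $\nu$ is its inner unit normal. For $p\in\partial\Omega$, let $\gamma_p$ be the unit-speed billiard path with $\gamma_p(0)=p$ and $\gamma_p'(0+)=\nu(p)$. We call $\gamma_p$ \emph{oblique up to length $\ell$} if it meets $\partial\Omega$ only finitely often during $(0,\ell]$, and never tangentially or orthogonally. Part (ii) of Theorem~\ref{thm:B} reads as follows.

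\begin{theorem}\label{thm:reflected}
If some $\gamma_p$ is oblique up to length $\ell$, then $\D(\Omega)\ge\ell/2\pi$.
\end{theorem}

The function $w=w(t,x)$ solves the wave equation in $\R\times\Omega$ with the constant boundary value $1$. We use two classical facts about it.

\begin{proposition}\label{prop:classical}
The following assertions hold.
\begin{itemize}
\item[(i)] There is $t_0>0$ such that $\delta$ is smooth on $\{\delta<t_0\}$ and such that, on the region $\{\delta(x)<t<t_0\}$, the function $w$ is the restriction of a smooth function $a$ with $a(\delta(x),x)>0$.
\item[(ii)] Consider a null bicharacteristic over $\R\times\Omega$, continued by the law of reflection through finitely many transversal encounters with the boundary. If one of its interior points belongs to $\WF(w)$, then so do all its interior points.
\end{itemize}
\end{proposition}

Part (ii) is the theorem on propagation and transversal reflection of singularities \cite[Section~24.2]{Hor}. Part (i) is the progressing wave expansion \cite[Chapter~VI, \S4]{CH}, which in our case goes as follows. In a collar, solve the transport equations
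\[
2\nabla\delta\cdot\nabla a_j+a_j\Delta\delta=\Delta a_{j-1},\qquad a_{-1}:=0,
\]
with boundary values $a_0=1$ and $a_j=0$ for $j\ge1$. Then $a_0>0$. The difference between $w\1_{\{t>0\}}$ and $\sum_{j\le n}a_j(t-\delta)_+^j/j!$ vanishes for $t<0$ and on the boundary, and solves the wave equation with a source of class $C^{n-1}$. It is therefore as smooth as we wish when $n$ is large.

Assume that $\gamma_p$ is oblique up to length $\ell$. Paths with transversal reflections depend continuously on their initial data. So there are $\ell_1>\ell$ and a neighbourhood $U$ of $p$ in $\partial\Omega$ such that $\gamma_q$ is oblique up to length $\ell_1$ for all $q\in U$. We fix a nonzero function $0\le\varphi\in C_c^\infty(\Omega)$ supported in $\{q+s\nu(q):q\in U,\ 0<s<t_0/4\}$, and define
\[
F(t):=\int_\Omega\varphi(x)\,w\big(t+\delta(x),x\big)\dd x .
\]
The next lemma is the counterpart, for one bundle of paths, of the gap between $0$ and the path lengths in \eqref{eq:BM}.

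\begin{lemma}\label{lem:F}
The function $F$ has the following properties.
\begin{itemize}
\item[(i)] $\sup_{T\in\R}\int_T^{T+1}|F(t)|\dd t<\infty$.
\item[(ii)] $F|_{(0,t_0/2)}$ extends smoothly to $[0,t_0/2]$, and $F(0+)>0$.
\item[(iii)] $F$ is smooth on $(-\ell_1,0)$ and vanishes on a left neighbourhood of $0$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) follows from Lemma~\ref{lem:basic}.(i) and Fubini's theorem, and (ii) from Proposition~\ref{prop:classical}.(i). By Lemma~\ref{lem:basic}.(i), $F$ vanishes for $-2\min_{\supp\varphi}\delta<t<0$.

Suppose that $F$ is singular at some $t\in(-\ell_1,0)$. By the rules for wave front sets under changes of variables and integration \cite[Section~8.2]{Hor}, there are $x=q+\delta(x)\nu(q)\in\supp\varphi$ with $q\in U$, and $\sigma\neq0$, such that
\[
\big(t+\delta(x),x;\ \sigma,-\sigma\nabla\delta(x)\big)\in\WF(w).
\]
The bicharacteristic through this point lies over the path $t'\mapsto\gamma_q(t'-t)$. By Proposition~\ref{prop:classical}.(ii), its interior points with $t<t'<t+\ell_1$ belong to $\WF(w)$. This time interval contains $0$, so we can choose such an interior point with $0<t'<t_0$.

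At these times, Lemma~\ref{lem:basic}.(i) and Proposition~\ref{prop:classical}.(i) show that $\WF(w)$ lies in the conormal bundle of the front $\{t'=\delta(x)\}$. So at time $t'$ the path is at distance $t'$ from the boundary and moves in the direction $\nabla\delta$. It has therefore left $\partial\Omega$ orthogonally at time $0$. This means that $\gamma_q$ meets $\partial\Omega$ orthogonally at the parameter $-t\in(0,\ell_1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reflected}]
Let
\[
g(k):=\int_\Omega\varphi(x)\,\e^{-ik\delta(x)}\,\psi_k(x)\dd x .
\]
This function is meromorphic, and its poles are simple and lie among the $\pm k_j$. We use \eqref{eq:laplace}, the evenness of $\psi_k$ and $w$, and the vanishing of $w(t,x)$ for $|t|<\delta(x)$. They give
\[
g(k)=-ik\int_0^\infty F(t)\e^{ikt}\dd t\quad(\Im k>0),\qquad
g(k)=ik\int_{-\infty}^0F(t)\e^{ikt}\dd t\quad(\Im k<0).
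\]

In the first integral, split $F$ into a part that is smooth on $[0,\infty)$ and supported in $[0,t_0/2)$, and a part supported in $[t_0/4,\infty)$. Integration by parts and Lemma~\ref{lem:F}.(i)--(ii) yield
\begin{equation}\label{eq:up}
g(k)=F(0+)+O\big(|k|^{-1}\big)+O\big(|k|\,\e^{-t_0\Im k/4}\big),\qquad\Im k\ge1 .
\end{equation}
Also, $|g(k)|\le C|k|(1+1/\Im k)$ for all $\Im k>0$.

In the second integral, Lemma~\ref{lem:F}.(iii) allows us to split $F$ into a function in $C_c^\infty((-\ell_1,0))$ and a function supported in $(-\infty,-\ell]$. Hence, for every $n\in\mathbb N$,
\begin{equation}\label{eq:down}
|g(k)|\le C_n|k|^{-n}+C|k|\Big(1+\frac1{|\Im k|}\Big)\e^{-\ell|\Im k|},\qquad\Im k<0 .
\end{equation}

Given $\eps\in(0,1/2)$, put
\[
\mu:=\frac{\max\{8/t_0,\,2\}}{\eps},\qquad R:=\mu\log K,\qquad z:=K+i\,\frac8{t_0}\log K .
\]
Then $\Im z\le\eps R$, and $g(z)\to F(0+)>0$ by \eqref{eq:up}. On the lower part of the circle $|k-z|=R$ we have $\e^{-\ell|\Im k|}\ge K^{-\ell\mu}$. Choosing $n>\ell\mu$ in \eqref{eq:down}, we find that for large $K$
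\[
|g(k)|\le\frac{K^2}{|\Im k|}\,\e^{-\ell(\Im k)^-}
\]
at all nonreal points of the circle. Since $K^2\le\e^{\eps R}$, Lemma~\ref{lem:count} applies and proves the claim.
\end{proof}

\section{Convex domains and the extremality of the ball}\label{sec:convex}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded convex domain with $C^1$-boundary, and let $D:=\diam\Omega$. A \emph{diameter} is a segment of length $D$ with endpoints $p,q\in\partial\Omega$. Since $\Omega\subset B(q,D)$, the inner normal at $p$ is $(q-p)/D$, and likewise at $q$. By convexity, the open segment between $p$ and $q$ lies in $\Omega$.

\subsection{The optimal constant}

\begin{proposition}\label{prop:diam}
One has $\D(\Omega)\ge D/2\pi$.
\end{proposition}

\begin{proof}
Let $p$ be an endpoint of a diameter and $0<\ell<D$, so that $p+\ell\nu(p)\in\Omega$. Take points $x_n\in\Omega$ converging to $p$, and let $p_n\in\partial\Omega$ be a nearest boundary point to $x_n$. Then $x_n=p_n+\delta(x_n)\nu(p_n)$ and $B(x_n,\delta(x_n))\subset\Omega$. Moreover $p_n\to p$, and hence $\nu(p_n)\to\nu(p)$.

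For large $n$ we thus have $p_n+\ell\nu(p_n)\in\Omega$. By convexity, $\{p_n+s\nu(p_n):0<s<\ell\}$ is a normal chord. Apply Theorem~\ref{thm:chord} and let $\ell\to D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}.(i)]
The isodiametric inequality states that $|\Omega|\le\omega_d(D/2)^d$, with equality only for balls. Together with \eqref{eq:MD} and Proposition~\ref{prop:diam}, it gives
\[
\liminf_{n\to\infty}\frac{M(n)}{n^{1/d}}\ge\frac{D}{(\omega_d|\Omega|)^{1/d}}\ge2\,\omega_d^{-2/d},
\]
where the second inequality is strict unless $\Omega$ is a ball. For balls we have equality by Example~\ref{exa:ball}.
\end{proof}

\subsection{Domains attaining the optimal order}

\begin{proof}[Proof of Theorem~\ref{thm:C}.(ii)]
By \eqref{eq:MD}, it suffices to show that $\D(\Omega)<\infty$ implies constant width. Fix an integer $m\ge2$ with $(m-1)D>2\pi\D(\Omega)$. Let $Z\subset\partial\Omega$ be the set of endpoints of diameters. It is nonempty and closed, and we claim that it is also open in $\partial\Omega$.

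Let $p_0\in Z$. The path $\gamma_{p_0}$ runs back and forth along a diameter. So there is a connected neighbourhood $U$ of $p_0$ in $\partial\Omega$ with two properties. First, for $p\in U$ the first $m!$ reflections of $\gamma_p$ are transversal and depend smoothly on $p$. Second, the first $m$ segments of $\gamma_p$ have total length greater than $(m-1)D$.

By Theorem~\ref{thm:reflected} and the choice of $m$, no $\gamma_p$ is oblique up to length $(m-1)D$. Hence, for each $p\in U$ there is $j\le m$ such that the $j$-th reflection of $\gamma_p$ is orthogonal. The path then retraces itself, so every reflection whose number is a multiple of $j$ is orthogonal. In particular, reflection number $m!$ is orthogonal for every $p\in U$.

Let $\Lambda(p)$ be the total length of the first $m!$ segments of $\gamma_p$. In the first variation of $\Lambda$, the terms from the intermediate vertices vanish by the law of reflection. The two end terms vanish by orthogonality. So $\Lambda$ is constant on $U$, and its value is $\Lambda(p_0)=m!\,D$. Since no segment is longer than $D$, each of them has length $D$. Thus $U\subset Z$.

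As $\partial\Omega$ is connected, $Z=\partial\Omega$. Every unit vector $\theta$ is the inner normal at some boundary point, and the diameter issuing from that point is parallel to $\theta$. Hence the width of $\Omega$ in every direction is $D$.
\end{proof}

\begin{remark}
We do not know whether a smooth domain of constant width other than a ball can satisfy $M(n)=O(n^{1/d})$; by Theorem~\ref{thm:C}.(i), the constant would have to be strictly larger than that of the ball. Nor do we know whether Theorem~\ref{thm:C}.(i) persists for convex domains with corners. Theorems~\ref{thm:A} and~\ref{thm:B}.(i) apply to such domains, but their diameters need not be limits of normal chords.
\end{remark}

\end{document}
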